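\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\newcommand{\ddb}{\partial\bar\partial}

\begin{document}
\title[Stability of the line bundle mean curvature flow]{A short proof of the stability of the line bundle mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\hat h$ be a deformed Hermitian-Yang-Mills metric on a holomorphic line bundle over a compact K\"ahler manifold. Han-Jin proved that the line bundle mean curvature flow starting $C^2$-close to $\hat h$ exists for all time and converges exponentially to a constant multiple of $\hat h$. We give a short proof of their theorem from the maximum principle and the linear interior Schauder estimate. The proof also shows that it is enough for the initial curvature to be uniformly close to that of $\hat h$.
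\end{abstract}
\maketitle

\section{Introduction}

Throughout, $L$ is a holomorphic line bundle over a compact K\"ahler manifold $(X,\omega)$ with $\dim_{\mathbb C}X=n$. We take $X$ connected; otherwise one argues on each component. A Hermitian metric $h$ on $L$ has curvature $F_{i\bar j}=-\partial_i\partial_{\bar j}\log h$ and Lagrangian phase
\[
\theta(F)=\sum_{j=1}^n\arctan\lambda_j,
\]
where $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $F_{i\bar j}$ relative to the K\"ahler metric $g_{i\bar j}$.

\begin{defn}
A metric $\hat h$ with curvature $\hat F$ is \emph{deformed Hermitian-Yang-Mills} (dHYM) if $\theta(\hat F)$ is a constant $\hat\theta$.
\end{defn}

This equation comes from string theory \cite{MMMS}, and Leung-Yau-Zaslow \cite{LYZ} identified it as the mirror of the special Lagrangian equation. Jacob-Yau \cite{JY} proposed to solve it by a flow, which we write relative to a given dHYM metric $\hat h$.

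\begin{defn}
The metrics $h_t=e^{-u_t}\hat h$, where $u_t=u(\cdot,t)$, move by the \emph{line bundle mean curvature flow} (line bundle MCF) if
\begin{equation}\label{flow}
\dot u=\theta(F_u)-\hat\theta,\qquad (F_u)_{i\bar j}=\hat F_{i\bar j}+u_{i\bar j}.
\end{equation}
\end{defn}

Jacob-Yau \cite{JY} obtained convergence of the flow for high powers of an ample bundle when $X$ has non-negative orthogonal bisectional curvature. Collins-Jacob-Yau \cite{CJY} obtained it in the hypercritical case when the initial metric is a subsolution. Both results use concavity of $\theta$. In general the flow can become singular in finite time, as Chan-Jacob \cite{CJ} showed. Near a dHYM metric, however, Han-Jin proved convergence with no condition on the phase. We state their theorem with the bounds that our proof gives. Here $D$ is the Levi-Civita connection.

\begin{thm}[Han-Jin \cite{HJ}]\label{main}
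Let $\hat h$ be a dHYM metric on $L$. There is $\delta_0>0$ such that, for every smooth $u_0$ with $\delta:=\|D^2u_0\|_{L^\infty}\le\delta_0$, the solution of \eqref{flow} exists for all $t\ge0$ and converges exponentially in $C^\infty$ to a constant $c$. More precisely,
\[
\|D^2u_t\|_{L^\infty}\le C\delta\quad(t\ge0),\qquad
\|u_t-c\|_{C^k(X)}\le C_k\delta e^{-\mu t}\quad(t\ge2,\ k\ge0).
\]
The positive constants $\delta_0,\mu,C$ depend only on $(X,\omega,\hat F)$, and $C_k$ also on $k$.
\end{thm}

The proof in \cite{HJ} combines evolution inequalities for $u^2$, $|\nabla u|^2$, $|\nabla\bar\nabla u|^2$ and $|\nabla\nabla u|^2$ to keep the Hessian small. It then establishes a third order estimate of Calabi type, applies Schauder theory, and proves a Harnack inequality of Li-Yau type to get convergence. Jin-Liu \cite{JL} later proved an analogous theorem in cotangent bundles, where the key step is again to keep the Hessian small.

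We show that Schauder theory can do the work of all these computations. By the maximum principle, $|u_t-u_0|\le C\delta t$. So at time $t=r^2$, on a ball of radius $r$, the solution is within $C\delta r^2$ of an affine function. Now $u$ satisfies a linear equation whose coefficients depend on $\ddb u$, and affine functions satisfy it too. As long as a scaled $C^1$ norm of $\ddb u$ is at most $1$, the Schauder estimate therefore shows that this norm is at most $C\delta$. Hence it never reaches $1$. Exponential convergence then follows from the strong maximum principle.

Several of the ideas have precedents. Scale-invariant norms were used for geometric flows with rough initial data by Koch-Lamm \cite{KL} and, in H\"older form, by He-Zeng \cite{HZ} for the Calabi flow. The principle that a solution uniformly close to a smooth one is regular was established for fully nonlinear equations by Savin \cite{S} and, in the parabolic case, by Wang \cite{W}. Convergence is deduced from a contraction of the oscillation as in Cao \cite{C} and in \cite{HJ}, where it is applied to $\dot u$. No result of these papers is used in our proof.

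Section \ref{s2} fixes notation and states the classical facts we need. Section \ref{s3} contains the a priori estimate. Long time existence is deduced in Section \ref{s4} and exponential convergence in Section \ref{s5}, which completes the proof of Theorem \ref{main}. Section \ref{s6} is a supplement, in which the hypothesis is weakened to smallness of $\ddb u_0$.

\section{Preliminaries}\label{s2}

Constants $C$ depend only on $(X,\omega,\hat F)$, and constants $C_k$ also on $k$. They may change from line to line.

Choose finitely many holomorphic charts onto $\{|z|<3\}$ whose unit balls cover $X$. Translating them, we get coordinates centered at any $x\in X$ in which $g$, $g^{-1}$, $\hat F$ and each of their derivatives are bounded on $\{|z|\le1\}$, uniformly in $x$. In these coordinates, for a Hermitian matrix $U$, put
\[
\Phi(z,U)=\theta(\hat F(z)+U)-\hat\theta .
\]
Write $F=\hat F+U$ and $K=g^{-1}F$. The phase is a branch of the argument of the nowhere vanishing function $\det(I+\sqrt{-1}K)$. So $\Phi$ is smooth, and $d\theta=\operatorname{Tr}((I+K^2)^{-1}dK)$, as in \cite[Section 3]{JY}. Thus $\Phi^{i\bar j}:=\partial\Phi/\partial U_{i\bar j}$ is the inverse of the positive definite matrix $\eta=g+Fg^{-1}F$. Since $\hat h$ is dHYM, $\Phi(z,0)=0$, and hence
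\begin{equation}\label{A}
\Phi(z,U)=A^{i\bar j}(z,U)U_{i\bar j},\qquad
A^{i\bar j}(z,U):=\int_0^1\Phi^{i\bar j}(z,\sigma U)\,d\sigma .
\end{equation}
The matrices $\Phi^{i\bar j}$ and $A^{i\bar j}$ are smooth, and uniformly positive definite when $U$ is bounded. By \eqref{A}, and by differentiating \eqref{flow} in time, we see that both $u$ and $\dot u$ satisfy linear parabolic equations on $X$:
\begin{equation}\label{lin}
\partial_tu=A^{i\bar j}(z,\ddb u)\,u_{i\bar j},\qquad
\partial_t\dot u=\Phi^{i\bar j}(z,\ddb u)\,\dot u_{i\bar j}.
\end{equation}

We use three classical facts. The first is short time existence: for smooth $u_0$, the strictly parabolic equation \eqref{flow} has a unique smooth solution on a maximal domain $X\times[0,T)$, $0<T\le\infty$. The other two concern linear equations, with a smooth positive definite Hermitian coefficient matrix $b=(b^{i\bar j})$.

\begin{thm}[Maximum principle, {\cite[Chapter 3]{PW}}]\label{mp}
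Let $w$ be a smooth solution of $\dot w=b^{i\bar j}w_{i\bar j}$ on $X\times[t_1,t_2]$. Then $\max_Xw$ is non-increasing and $\min_Xw$ is non-decreasing. If the maximum of $w$ over $X\times[t_1,t_2]$ is attained at time $t_2$, then $w$ is constant.
\end{thm}

Let $P_R=\{|z|\le R\}\times[-R^2,0]$ and fix $\alpha=\frac12$. We write $\|f\|_{k,R}$ for the sum of the parabolic H\"older norms $C^{\alpha,\alpha/2}(P_R)$ of the space derivatives of $f$ of orders $0,\dots,k$.

\begin{thm}[Interior Schauder estimate, {\cite[Sections 8.11, 8.12]{K}}]\label{sch}
Let $k\ge0$ and $0<R'<R$. Suppose that $b\ge\Lambda^{-1}I$ on $P_R$ and $\|b\|_{k,R}\le\Lambda$. Then every smooth $w$ on $P_R$ satisfies
\[
\|w\|_{k+2,R'}\le C(n,k,R,R',\Lambda)\Big(\sup_{P_R}|w|+\|\dot w-b^{i\bar j}w_{i\bar j}\|_{k,R}\Big).
\]
\end{thm}

\section{Estimates along the line bundle mean curvature flow}\label{s3}

Let $u$ be the solution of \eqref{flow} on $X\times[0,T)$, and assume $\delta=\|D^2u_0\|_{L^\infty}\le1$. Integrating along minimizing geodesics from a maximum point of $u_0$, where $Du_0=0$, gives
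\begin{equation}\label{init}
|Du_0|+\osc u_0\le C\delta .
\end{equation}
At time $t$ we work at the length scale $\rho(t)=\min\{\sqrt t,1\}$.

\begin{lem}\label{c0}
For $0\le t<T$ we have $|u_t-u_0|\le C\delta\rho(t)^2$.
\end{lem}

\begin{proof}
Apply the maximum principle to the two equations in \eqref{lin}. The first gives $|u_t-u_0|\le\osc u_0\le C\delta$. The second gives $|\dot u|\le\max_X|\Phi(z,\ddb u_0)|\le C\delta$, so $|u_t-u_0|\le C\delta t$.
\end{proof}

Consider the continuous function on $X\times[0,T)$
\[
N=|\ddb u|+\rho\,|D\ddb u|+\rho^2|\ddb\dot u| .
\]

\begin{lem}\label{key}
Let $0<t<T$, and suppose that $N\le1$ on $X\times[0,t]$. Then at time $t$ we have $N\le C\delta$ and
\begin{equation}\label{der}
|Du|+\rho^k|D^{k+2}u|\le C_k\delta\qquad\text{for all }k\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Fix $x\in X$, use the coordinates centered at $x$, and put $r=\rho(t)$. Let $\ell$ be the first order Taylor polynomial of $u_0$ at $z=0$. On $P_{1/2}$ define
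\[
v(z,s)=\frac{u(rz,t+r^2s)-\ell(rz)}{r^2},\qquad
V_{i\bar j}(z,s)=u_{i\bar j}(rz,t+r^2s).
\]
Then $V_{i\bar j}=v_{i\bar j}$ and, with the dot now denoting $\partial_s$,
\begin{equation}\label{v}
\dot v=\Phi(rz,V)=A^{i\bar j}(rz,V)V_{i\bar j}.
\end{equation}
The times $t+r^2s$ lie in $[3t/4,t]$, where $r/2\le\rho\le r$.

\smallskip
\noindent\textbf{Second derivatives.}
By \eqref{init}, the second coordinate derivatives of $u_0$ are bounded by $C\delta$, so $|(u_0-\ell)(rz)|\le C\delta r^2$. Together with Lemma \ref{c0}, this gives
\[
|v|\le C\delta\quad\text{on }P_{1/2}.
\]
The assumption $N\le1$ bounds $V$ and its first derivatives in $z$ and $s$ by $C$ on $P_{1/2}$. Hence $b^{i\bar j}=A^{i\bar j}(rz,V)$ satisfies $b\ge C^{-1}I$ and $\|b\|_{0,1/2}\le C$. Since \eqref{v} reads $\dot v=b^{i\bar j}v_{i\bar j}$, Theorem \ref{sch} gives the case $k=0$ of
\begin{equation}\label{ind}
\|v\|_{k+2,R_k}\le C_k\delta,\qquad R_k=2^{-k-2}.
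\end{equation}

\smallskip
\noindent\textbf{Higher derivatives.}
Assume \eqref{ind} for some $k$, so that $\|V\|_{k,R_k}\le C_k\delta\le C_k$. Let $w=\partial_ev$, where $e$ is a real coordinate direction. Differentiating $\dot v=\Phi(rz,V)$ and using \eqref{A}, we get
\begin{equation}\label{w}
\dot w-\Phi^{i\bar j}(rz,V)w_{i\bar j}=r\,(\partial_eA^{i\bar j})(rz,V)\,V_{i\bar j},
\end{equation}
where $\partial_eA^{i\bar j}$ is the derivative in the first argument only. In the norm $\|\cdot\|_{k,R_k}$, the chain and product rules bound the coefficients by $C_k$ and the right side by $C_k\delta$. Also $|w|\le C_k\delta$ on $P_{R_k}$. Theorem \ref{sch} gives $\|w\|_{k+2,R_{k+1}}\le C_{k+1}\delta$. Thus \eqref{ind} holds for all $k$, and then \eqref{v} gives $\|\dot v\|_{2,R_2}\le C\delta$.

Now evaluate at $(z,s)=(0,0)$. The coordinate derivatives of $u$ at $(x,t)$ satisfy
\[
|\partial u|\le|\partial\ell|+Cr\delta\le C\delta,\qquad
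r^k|\partial^{k+2}u|\le C_k\delta,\qquad
r^2|\partial^2\dot u|\le C\delta .
\]
Since $r\le1$, the same bounds hold for covariant derivatives, and the lemma follows.
\end{proof}

\section{Long time existence of the line bundle MCF}\label{s4}

\begin{thm}\label{long}
There is $\delta_0>0$ such that, if $\delta\le\delta_0$, then $T=\infty$ and \eqref{der} holds for all $t>0$. In particular $\|D^2u_t\|_{L^\infty}\le C\delta$ for all $t\ge0$.
\end{thm}

\begin{proof}
Choose $C_*\ge1$ such that $N(\cdot,0)=|\ddb u_0|\le C_*\delta$ and such that Lemma \ref{key} gives $N\le C_*\delta$. Put $\delta_0=1/(2C_*)$. If $\max_XN$ reached the value $1$, it would do so at a first time $t>0$, and Lemma \ref{key} would give $N\le\frac12$ at that time. So $N<1$ on $X\times[0,T)$, and \eqref{der} holds for $0<t<T$.

Suppose $T<\infty$. By Lemma \ref{c0}, \eqref{der} and the equation, $u$ and each of its derivatives in space and time are bounded on $X\times[T/2,T)$. So $u$ extends smoothly to time $T$, and short time existence continues it further. This contradicts the maximality of $T$.
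\end{proof}

\section{Exponential convergence}\label{s5}

From now on $\delta\le\delta_0$. By Theorem \ref{long}, on $X\times[1,\infty)$ the coefficients $a^{i\bar j}=A^{i\bar j}(z,\ddb u)$ of the equation $\dot u=a^{i\bar j}u_{i\bar j}$ are uniformly positive definite and have bounded derivatives of every order, with bounds independent of $u_0$.

Let $I_t=[\min_Xu_t,\max_Xu_t]$, and let $\chi(t)$ be its length. By the maximum principle these intervals are nested. If $t\ge1$ and $c\in I_t$, then $u-c$ solves the same linear equation as $u$ and is bounded by $\chi(t)$ on $X\times[t,\infty)$. Theorem \ref{sch} on unit cylinders bounds its space derivatives, and the equation then bounds its time derivatives:
\begin{equation}\label{smooth}
\|u-c\|_{C^k(X\times[t+1,\infty))}\le C_k\chi(t)\qquad(t\ge1,\ c\in I_t).
\end{equation}

\begin{lem}\label{contr}
There is $\kappa\in(0,1)$, depending only on $(X,\omega,\hat F)$, such that $\chi(t+2)\le\kappa\chi(t)$ for all $t\ge1$.
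\end{lem}

\begin{proof}
Otherwise there are solutions $u^{(m)}$ as in Theorem \ref{long}, with oscillations $\chi_m$, and times $t_m\ge1$ such that $\chi_m(t_m)>0$ and $\chi_m(t_m+2)/\chi_m(t_m)\to1$. On $X\times[1,2]$ put
\[
w_m(x,s)=\frac{u^{(m)}(x,t_m+s)-\min_Xu^{(m)}(\cdot,t_m)}{\chi_m(t_m)}\in[0,1].
\]
By \eqref{smooth} and the Arzel\`a-Ascoli theorem, along a subsequence both $w_m$ and the coefficients of its equation converge smoothly. The limit $w$ solves $\dot w=b^{i\bar j}w_{i\bar j}$ with $b$ smooth and positive definite. It satisfies $0\le w\le1$ and $\osc w(\cdot,2)=1$. So $w$ is not constant and attains its maximum at $s=2$, contrary to Theorem \ref{mp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Long time existence and the Hessian bound are Theorem \ref{long}. Since $\chi\le\osc u_0\le C\delta$, Lemma \ref{contr} gives $\chi(t)\le C\delta e^{-\mu t}$ with $\mu=-\frac12\log\kappa$. The nested intervals $I_t$ therefore have exactly one common point $c$. For $t\ge2$, \eqref{smooth} gives
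\[
\|u_t-c\|_{C^k(X)}\le C_k\chi(t-1)\le C_k\delta e^{-\mu t}.\qedhere
\]
\end{proof}

\section{Stability under a weaker assumption}\label{s6}

A bound for $\ddb u_0$ does not bound $D^2u_0$, as one sees by cutting off the functions $\operatorname{Re}(z_1^2)\log(|z|^2+\varepsilon)$ and letting $\varepsilon\to0$. Nevertheless it is enough for stability. We only have to replace the Taylor polynomial by a mollification, a device familiar from Trudinger's proof of the Schauder estimates \cite{T}.

\begin{thm}
Apart from the bound on $\|D^2u_t\|_{L^\infty}$, Theorem \ref{main} remains true with $\delta:=\|\ddb u_0\|_{L^\infty}=\|F_{u_0}-\hat F\|_{L^\infty}$.
\end{thm}

\begin{proof}
Since $|\Delta_gu_0|\le C\delta$, Green's formula gives $\osc u_0\le C\delta$. So Lemma \ref{c0} holds with the same proof.

In the proof of Lemma \ref{key}, put $f(z)=r^{-2}u_0(rz)$, so that $|f_{i\bar j}|\le C\delta$ on $\{|z|\le1\}$. Let $q=f*\phi$, where $\phi\ge0$ is a fixed smooth radial function of integral $1$ supported in $\{|z|<\frac12\}$. The functions $C\delta|z|^2\pm f$ are subharmonic, so the mean value inequality gives $|f-q|\le C\delta$ on $\{|z|\le\frac12\}$. On the same ball, $q_{i\bar j}=f_{i\bar j}*\phi$ has $C^k$ norm at most $C_k\delta$. Keep the definition of $V$ and set
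\[
v(z,s)=r^{-2}u(rz,t+r^2s)-q(z).
\]
Then $|v|\le C\delta$ and \eqref{v} holds as before, but now $V_{i\bar j}=v_{i\bar j}+q_{i\bar j}$. The equation $\dot v=b^{i\bar j}v_{i\bar j}$ and equation \eqref{w} acquire the extra terms $b^{i\bar j}q_{i\bar j}$ and $\Phi^{i\bar j}(rz,V)\partial_eq_{i\bar j}$ on the right. These are at most $C\delta$ in $\|\cdot\|_{0,1/2}$ and $C_k\delta$ in $\|\cdot\|_{k,R_k}$, respectively. So the same induction proves \eqref{ind}, together with $\|V\|_{k,R_k}\le C_k\delta$ and $\|\dot v\|_{2,R_2}\le C\delta$. Hence $N\le C\delta$ at time $t$.

For $k\ge1$ we also have $|\partial^kq|\le C_k\osc f\le C_k\delta r^{-2}$. So in place of \eqref{der} we obtain $\rho^k|D^ku|\le C_k\delta$ for $k\ge1$. Except for the Hessian bound, Sections \ref{s4} and \ref{s5} use \eqref{der} only at times bounded away from $0$, where this estimate serves equally well.
\end{proof}

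\end{document}
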